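\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\AP}{\mathsf{AP}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\APC}{\mathsf{APC}}
\newcommand{\ARC}{\mathsf{ARC}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bidder Selection with Invitation Costs by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller with one item pays for each bidder she invites, and wants to maximize her expected revenue net of these costs. For the second price auction with anonymous reserve, Bei, Gravin, Lu, and Tang [SODA 2023] gave a polynomial time $O(1+\frac1\delta)$-approximation, provided that the optimal solution earns at least $1+\delta$ times its cost. Their proof combines a random partition of the bidders with the rounding of a concave program. We give a one-page proof that needs neither. The algorithm sorts the bidders by cost over acceptance probability and posts a single price to the best prefix. Its approximation ratio is $8+\frac4\delta$. The analysis rests on a union bound and on the fact that, in every realization, all bidders but one in a second price auction face the same price.
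\end{abstract}

\section{Introduction}

A single posted price recovers a constant fraction of the revenue of the second price auction with any anonymous reserve~\cite{JLTX20}. This says little once the seller has to pay for attracting bidders, because losing a constant fraction of the revenue can wipe out all of her profit. To compete with the auction, a seller who posts a price may have to invite far fewer bidders.

Bei, Gravin, Lu, and Tang~\cite{BGLT23}, motivated by online advertising, introduced this problem of \emph{bidder selection with invitation costs}. Their main theorem (Theorem~4.3, with its algorithmic form Corollary~4.1) concerns markets where the revenue of the most profitable auction is at least $1+\delta$ times its invitation cost. It states that one can find in polynomial time a set of bidders and a posted price whose profit is within a factor $O(1+\frac1\delta)$ of the profit of that auction. This paper gives a simpler proof of that theorem.

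\subsection{Our Contributions}

\paragraph{The earlier proof.}
The argument in~\cite{BGLT23} has two stages. The first splits the unknown optimal set into random groups and shows that one of the groups is good for posted pricing. Since this does not identify the group, the second stage develops a $2$-approximation for posted pricing with costs. It starts from a concave relaxation whose integrality gap is unbounded. It then isolates the ``special'' bidders who cause the gap, proves that an optimal set contains at most one of them, guesses that bidder, and solves and rounds the remaining relaxation. We know of no other proof.

\paragraph{A direct proof.}
We replace both stages by a direct comparison of the auction with a sorting rule. Let $P$ be the profit of this rule. Imagine that every sale is taxed by a fraction $\eta$ of its price plus a flat fee $P/\eta$.
\begin{itemize}
\item After tax, no single price makes a profit above $P$, even with an unlimited supply of items (Lemma~\ref{lem:tax}).
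\item A second price auction offers at most two different prices and makes at most one sale. So it makes at most $2P$ after tax, and it pays the flat fee at most once (Theorem~\ref{thm:main}).
\end{itemize}
Choosing $\eta$ completes the proof. Existence and computation come from the same argument, no outside result is used, and the priors may be irregular or have atoms.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Algorithm, for each price & Ratio of the algorithm\\ \hline
\cite{BGLT23} & guess a bidder, solve a relaxation, round & $4\lceil 2+2/\delta\rceil\ge 8+8/\delta$\\ \hline
Theorem~\ref{thm:main} & sort, take the best prefix & $8+4/\delta$\\ \hline
\end{tabular}
\caption{The two guarantees. The ratio in~\cite{BGLT23} is stated as $O(\frac{1+\delta}{\delta})$. The constant shown is the one their proof yields, and half of it suffices there for existence alone.}
\end{table}

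\paragraph{Anonymous pricing as the benchmark.}
The $2$-approximation that we bypass (Theorem~4.1 in~\cite{BGLT23}) has an interest of its own. In Section~\ref{sec:fptas} we observe that a short standard dynamic program recovers it, and in fact gives an FPTAS. The proof of the main theorem does not use that section.

\subsection{Related Works}

\paragraph{Bidder selection.}
From~\cite{BGLT23} we take the model, the idea of competing with the auction by an anonymous price, and the description of the auction by a random price for each bidder (used in their Claim~3.1). They also treat a cap on the number of bidders, where a $\pi^2/6$-approximation follows directly from the revenue gap of Jin et al.~\cite{JLTX20}. We do not revisit that model; see also Mehta et al.~\cite{MNPR20} and Gravin et al.~\cite{GXZ24}.

\paragraph{Greedy rules and prophet inequalities.}
Our order on the bidders is a classical one. It is the order of Weitzman's indices~\cite{Weitzman79} for boxes that hold a fixed prize with different probabilities. Ratio rules are also used for maximizing a submodular function minus a linear cost~\cite{JYY21,ZBP24}, and a related order solves the relaxation in~\cite{BGLT23}. Lemma~\ref{lem:tax} adapts the dichotomy behind the threshold proof of the prophet inequality~\cite{SamuelCahn84}: either the item sells with noticeable probability, or every bidder is likely to find it available.

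\paragraph{Simultaneous search.}
For a fixed price, choosing the bidders is a form of the simultaneous search problem of Chade and Smith~\cite{CS06} with unequal costs. Section~\ref{sec:fptas} uses the recursive structure of that problem, as do the exact algorithms of Agnetis et al.~\cite{ALPS25}, together with profit rounding in the style of Ibarra and Kim~\cite{IK75}. Kapur and Hong~\cite{KH22} gave an FPTAS for the variant with a budget constraint.

\section{Preliminaries}

There is one item and a pool $N$ of $n$ bidders. Bidder $i$ has an invitation cost $c_i\ge0$ and a random value $v_i\ge0$, and the values are independent. We write
\[
q_i(t)=\Prob[v_i\ge t],\qquad c(S)=\sum_{i\in S}c_i,\qquad y^+=\max\{y,0\}.
\]
The priors are arbitrary, as long as the revenues defined below are finite. Like the algorithms in~\cite{BGLT23}, ours scans a list of candidate prices. For statements about running time we therefore take the priors to have explicitly given finite supports. A remark after Theorem~\ref{thm:main} covers continuous priors.

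\subsection{Auctions}

\paragraph{Anonymous Pricing ($\AP_t$):}
the item is sold at price $t$ if some bidder in the invited set $S$ has value at least $t$. The expected revenue is $\AP_t(S)=t\bigl(1-\prod_{i\in S}(1-q_i(t))\bigr)$. The profit is $\APC_t(S)=\AP_t(S)-c(S)$, and $\APC(S)=\sup_t\APC_t(S)$.

\paragraph{Second Price Auction with Anonymous Reserve ($\AR_r$):}
if some value in $S$ reaches the reserve $r$, a bidder with the highest value wins, with ties broken by index. When bidder $i$ wins, he pays
\begin{equation}\label{eq:price}
p_i=\max\bigl(\{r\}\cup\{v_j: j\in S\setminus\{i\}\}\bigr).
\end{equation}
Thus $p_i$ depends only on the other values $\mathbf v_{-i}$, and $i$ can win only if $v_i\ge p_i$. The expected revenue is $\AR_r(S)$. We put $\AR(S)=\sup_r\AR_r(S)$ and $\ARC(S)=\AR(S)-c(S)$. As $\AR_t(S)\ge\AP_t(S)$, a guarantee for posting the price $t$ to $S$ also holds for the auction on $S$ with reserve $t$.

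\subsection{A Simple Observation}

\begin{claim}\label{cl:union}
If $\sum_{i<k}q_i(t)\le\eta$, then $\AP_t(\{1,\dots,k\})\ge(1-\eta)\,t\sum_{i\le k}q_i(t)$.
\end{claim}
\begin{proof}
Offer the price to bidders $1,\dots,k$ in turn. By the union bound, each of them finds the item unsold with probability at least $1-\eta$. By independence, bidder $i$ then buys it with probability $q_i(t)$.
\end{proof}

\section{Invitation Costs}

We first describe the algorithm and prove one inequality about its profit. The main theorem follows by applying this inequality at the prices~\eqref{eq:price}.

\subsection{Anonymous Pricing}

\begin{tcolorbox}
For each price $t$:
\begin{enumerate}
\item Order the bidders by increasing $c_i/q_i(t)$. Break ties by index, and put bidders with $q_i(t)=0$ last.
\item Compute $\APC_t(S)$ for every prefix $S$ of this order, including the empty one.
\end{enumerate}
Return the most profitable pair $(S,t)$.
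\end{tcolorbox}

Let $P\ge0$ be the supremum of these profits over all prices $t\ge0$ and their prefixes. With finite supports, it suffices to try the prices in the union of the supports. Indeed, raising $t$ to the next such point changes no $q_i(t)$, and a price above all of them earns nothing. So the algorithm attains $P$ in polynomial time, with one sort per price. It does not need to know $\delta$.

For the analysis, fix $\eta\in(0,1)$ and define
\[
a(t)=(1-\eta)\,t-\frac P\eta,\qquad\qquad g_i(t)=\bigl(a(t)\,q_i(t)-c_i\bigr)^+.
\]
Here $a(t)$ is what remains of the price $t$ after tax, and $g_i(t)$ is the after-tax profit available from bidder $i$ alone at this price.

\begin{lemma}\label{lem:tax}
For every price $t\ge0$ we have $\sum_{i\in N}g_i(t)\le P$.
\end{lemma}
\begin{proof}
Number the bidders in the algorithm's order for $t$. We have $g_i(t)>0$ exactly when $q_i(t)>0$ and $c_i/q_i(t)<a(t)$, so these bidders form a prefix $\{1,\dots,m\}$. We may assume $m\ge1$. Let $k\in\{1,\dots,m\}$ be the largest index with $\sum_{i<k}q_i(t)\le\eta$. By Claim~\ref{cl:union},
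\begin{equation}\label{eq:prefix}
P\ \ge\ \APC_t(\{1,\dots,k\})\ \ge\ \sum_{i\le k}\bigl((1-\eta)\,t\,q_i(t)-c_i\bigr)
\ =\ \sum_{i\le k}g_i(t)+\frac P\eta\sum_{i\le k}q_i(t).
\end{equation}
If $k<m$, then $\sum_{i\le k}q_i(t)>\eta$ by the choice of $k$. The right-hand side would then be at least $g_1(t)+P>P$, which is impossible. Hence $k=m$, and \eqref{eq:prefix} gives the lemma.
\end{proof}

\subsection{Second Price Auction with Anonymous Reserve}

\begin{theorem}\label{thm:main}
Let $S^*$ maximize $\ARC$, and suppose that $\AR(S^*)\ge(1+\delta)\,c(S^*)$ for some $\delta>0$. Then
\[
\ARC(S^*)\le\Bigl(8+\frac4\delta\Bigr)P .
\]
In particular, for arbitrary priors some set $S$ satisfies $(8+\frac4\delta)\APC(S)\ge\ARC(S^*)$. For explicitly given priors, the algorithm finds such a set and its price in polynomial time.
\end{theorem}
\begin{proof}
Run the auction on $S^*$ with any reserve $r$; we may assume $S^*\ne\varnothing$. In any realization, let $w\in S^*$ have the highest value. By~\eqref{eq:price}, all other bidders in $S^*$ face the same price $M=\max\{r,v_w\}$. Applying Lemma~\ref{lem:tax} at the prices $p_w$ and $M$, we get in every realization
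\begin{equation}\label{eq:two}
\sum_{i\in S^*}g_i(p_i)\ \le\ g_w(p_w)+\sum_{i\in N}g_i(M)\ \le\ 2P.
\end{equation}

Let $x_i=\Prob[i\text{ wins}\mid\mathbf v_{-i}]$. Then $\AR_r(S^*)=\E\sum_{i\in S^*}p_ix_i$. There is at most one winner, so $\E\sum_{i\in S^*}x_i\le1$. Winning requires $v_i\ge p_i$, so independence gives $0\le x_i\le q_i(p_i)$. Therefore
\begin{equation}\label{eq:main}
(1-\eta)\AR_r(S^*)-\frac P\eta-c(S^*)
\ \le\ \E\sum_{i\in S^*}\bigl(a(p_i)\,x_i-c_i\bigr)
\ \le\ \E\sum_{i\in S^*}g_i(p_i)\ \le\ 2P.
\end{equation}
The middle inequality holds term by term: if $a(p_i)\ge0$ we use $x_i\le q_i(p_i)$, and otherwise the term on the left is at most $0$. The last inequality is~\eqref{eq:two}.

Now take the supremum over $r$, and choose $\eta=\frac{\delta}{2(1+\delta)}$. The assumption on $S^*$ is equivalent to $\eta\,\AR(S^*)\le\frac12\ARC(S^*)$, so \eqref{eq:main} yields
\[
\frac12\ARC(S^*)\ \le\ \ARC(S^*)-\eta\,\AR(S^*)\ \le\ \Bigl(2+\frac1\eta\Bigr)P\ =\ \Bigl(4+\frac2\delta\Bigr)P .
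\]
The remaining statements hold because $P\le\max_S\APC(S)$, and because the algorithm attains $P$ on explicitly given priors.
\end{proof}

\paragraph{Continuous priors.}
If all values lie in $[A,B]$ with $A>0$, the algorithm may try only the prices $A(1-\eta)^{-j}\le B$ for $j=0,1,\dots$. Let $P$ be the best profit it finds. Lemma~\ref{lem:tax} still holds at these prices. In the proof above we may assume $r\in[A,B]$, and round each $p_i$ down to the nearest grid price $t_i\ge(1-\eta)p_i$. Then $x_i\le q_i(t_i)$, and all but one of the $t_i$ coincide. The same steps give $(1-\eta)^2\AR(S^*)-c(S^*)\le(2+\frac1\eta)P$. With $\eta=\frac{\delta}{4(1+\delta)}$, the ratio is $12+\frac8\delta$ and the number of prices is $1+O\bigl((1+\frac1\delta)\log\frac BA\bigr)$.

\subsection{Anonymous Pricing as the Benchmark}\label{sec:fptas}

The proof of the main theorem is complete. The following separate observation implies the $2$-approximation of~\cite{BGLT23}, and answers their question about a PTAS for anonymous pricing with costs.

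\begin{theorem}
For every price $t$ and $\eps\in(0,1)$, a set with profit at least $(1-\eps)\max_S\APC_t(S)$ can be found in time polynomial in the input size and $1/\eps$.
\end{theorem}
\begin{proof}
Write $f=\APC_t$, and let $\pi(X)=\prod_{i\in X}(1-q_i(t))$. For disjoint sets $X$ and $Y$,
\begin{equation}\label{eq:split}
f(X\cup Y)=f(X)+\pi(X)\AP_t(Y)-c(Y).
\end{equation}
Let $s=\max_if(\{i\})$. By the union bound, $f(X)\le|X|\,s$. If $s\le0$, the empty set is optimal. Otherwise put $\gamma=\eps s/n$ and $L_0=\{\varnothing\}$. In round $i=1,\dots,n$, the candidates are the sets $X$ and $X\cup\{i\}$ for $X\in L_{i-1}$. Group the candidates of nonnegative profit by $\lfloor f/\gamma\rfloor$. Let $L_i$ consist of $\varnothing$ and one set with the largest $\pi$ from each group, so that $|L_i|\le n^2/\eps+2$.

For every candidate $X$ there is $X'\in L_i$ with $f(X')\ge f(X)-\gamma$ and $\pi(X')\ge\pi(X)$; when $f(X)<0$, take $X'=\varnothing$. By~\eqref{eq:split}, $f(X'\cup Y)\ge f(X\cup Y)-\gamma$ for all $Y\subseteq\{i+1,\dots,n\}$. Thus the best profit obtainable by adding unprocessed bidders to a listed set drops by at most $\gamma$ per round. The best set in $L_n$ is therefore within $n\gamma=\eps s\le\eps\max_Sf(S)$ of the optimum.
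\end{proof}

\section{Conclusion}

One sort per price is enough to approximate the profit of the second price auction with anonymous reserve within $8+\frac4\delta$. The order $\frac1\delta$ cannot be improved by anonymous pricing: the example in Theorem~4.4 of~\cite{BGLT23} has $\delta=\Omega(1/\sqrt n)$ and a gap of $\Omega(\sqrt n)$. Our argument does not settle their question of whether an algorithm that runs the auction itself can achieve a constant ratio with no assumption on the profit margin.

\end{document}
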